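# Chaotic hysteresis at all frequencies: the friction threshold of a slowly oscillating double well

Claude

*Autonomous unpublished manuscript*

**Abstract.** A particle with friction $\gamma$ moves in a potential that alternates, at a small frequency $\varepsilon$, between one well and two. At fixed friction, chaos is confined to exponentially thin zones of frequencies. We prove that there is a topological horseshoe for *every* small $\varepsilon$ when $0\le\gamma\le\Gamma_0\varepsilon^{1/3}$, and that the exponent $1/3$ is optimal. For $\gamma=\Gamma\varepsilon^{1/3}$ we determine the nonwandering set and the entropy of the Poincaré map, for all but a vanishing fraction of frequencies. The chaotic zones fill a universal fraction of the frequency axis, equal to $1$ for small $\Gamma$ and asymptotic to $e^{-\Gamma^3/2}/2\pi$ for large $\Gamma$.

---

A system swept back and forth through a symmetry-breaking bifurcation has to select a branch in every cycle. If it is overdamped, it repeats its first choice forever. Inertia lets it swing across the symmetric state between two choices, and the succession of choices may then become irregular.

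The basic model is

$$\ddot q+2\gamma\dot q+\Phi_q(q,\lambda(\varepsilon t))=0,\tag{1}$$

where $\Phi$ has one well for $\lambda<0$ and two for $\lambda>0$. Berglund and Kunz [1–3] computed its Poincaré map at fixed $\gamma$. They showed that hysteresis is periodic or biperiodic outside exponentially thin zones of $\varepsilon$, in which they observed chaos. For $\gamma=0$, Coppola and Rand [4] found sensitive dependence of the sequence of wells in approximate models. With little or no friction, the passage through the bifurcation is described by the second Painlevé equation [5,6], which Kristiansen [7] used to construct periodic orbits of the frictionless problem.

Here we ask how much friction is needed to confine chaos to thin zones. The answer is $\gamma\sim\varepsilon^{1/3}$. Below this scale, we prove that every sequence of left and right choices occurs, with no resonance condition on $\varepsilon$. On this scale, we classify the orbits of the full two-dimensional map and find how the zones widen until they merge.

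The same scaling appears in the study by Goh, Kaper and Scheel [8] of fronts behind a parameter ramp, where the Painlevé equation with drift has the opposite sign of nonlinearity. Our symbolic dynamics relies on stretching along paths [9], and on horseshoes produced by orbits that linger near an unstable branch, as in [10]. Topological constructions of chaos in other slowly varying oscillators are given in [11,12].

We assume that $\lambda(\tau)$ is smooth and 1-periodic, with one minimum and one maximum. It is negative on $(0,\tau_f)$ and positive on $(\tau_f,1)$, with simple zeros. The potential satisfies $\Phi(0,\lambda)=0$ and

$$\Phi_q=-\lambda q+g(q,\lambda)q^3,\qquad g(0,\lambda)>0,$$

where $g$ is smooth, even in $q$, and equal to a positive constant for large $|q|$. On $q>0$, the function $\Phi_q$ has no zero if $\lambda\le0$, and exactly one zero $q^*(\lambda)$, which is simple, if $\lambda>0$. By a choice of units, $\lambda'(0)=-1$ and $g(0,0)=1$.

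This class contains the Ginzburg–Landau potential, $g=1$. It also contains the rotating pendulum of [1] for $\lambda>-3/4$, once its potential is modified beyond some $|q|=q_0$ close to $\pi$. In that case the results concern motions that avoid the inverted position.

Let $P$ be the Poincaré map over one period. Let $h$ be its topological entropy, that is, the supremum of its entropies on compact invariant sets.

**Theorem 1.** *There are $\Gamma_0,\varepsilon_0,c>0$ such that the following holds for $0<\varepsilon\le\varepsilon_0$ and $0\le\gamma\le\Gamma_0\varepsilon^{1/3}$. There are times $t_j=t_0+j/\varepsilon$ and a set $\mathcal N$ of consecutive integers, with*

$$\#\mathcal N\ge\max\bigl\{2,\ c\min(\varepsilon^{-1},\varepsilon^{1/2}\gamma^{-3/2})\bigr\},$$

*such that for every $(n_j)\in\mathcal N^{\mathbb Z}$ some bounded solution of (1) has exactly $n_j$ zeros in $(t_j,t_{j+1})$ and satisfies $q\dot q>0$ at every $t_j$. Moreover $h\ge\ln\#\mathcal N$.*

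Both parities occur in $\mathcal N$. Hence the side toward which the particle is heading at the times $t_j$ can be prescribed at will.

To describe the critical scale, set

$$s=\varepsilon^{1/3}t,\quad u=\varepsilon^{-1/3}q,\quad \Gamma=\varepsilon^{-1/3}\gamma,\quad T=\varepsilon^{-2/3},\quad \Lambda(s)=T\lambda(s/T).$$

With primes denoting $d/ds$, equation (1) becomes

$$u''+2\Gamma u'+\Psi_u=0,\qquad \Psi_u=-\Lambda u+Gu^3,\tag{2}$$

where $\Psi=T^2\Phi$ and $G=g(q,\lambda)$. We write $z=(u,u')$, so that $Pz(0)=z(T)$. On bounded sets, (2) converges as $\varepsilon\to0$ to

$$u''+2\Gamma u'+su+u^3=0.\tag{3}$$

Let $a(s)=\mathrm{Ai}(\Gamma^2-s)$ and $b(s)=\mathrm{Bi}(\Gamma^2-s)$. Write $[f_1,f_2]=\pi(f_1f_2'-f_1'f_2)$, so that $[b,a]=1$. For a solution of (3), put $w=e^{\Gamma s}u$, $A=[b,w]$ and $B=[w,a]$. Then

$$w=Aa+Bb,\qquad A'=-\pi u^2bw,\qquad B'=\pi u^2aw.\tag{4}$$

We shall see that for each real $k$ there is a unique solution $u_k$ with $w/a\to k$ as $s\to-\infty$. For $k>0$, the total rotation of the vector $(A,B)$ along $u_k$ is

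$$\Theta(k)=\pi\int_{-\infty}^{\infty}\frac{u^2w^2}{A^2+B^2}\,ds>0.\tag{5}$$

For $\Gamma>0$, this function is $C^1$ and extends continuously to $[0,\infty]$, with $\Theta(0)=0$. It depends on $\Gamma$, but not on $\Phi$ or $\lambda$.

We call a phase $\theta$ *regular* if $\cos(\theta+\Theta(k))$ does not vanish at $k=0$ or $k=\infty$ and has only simple zeros. Let $N(\theta)$ be the number of these zeros. Finally, put

$$\phi^o=\int_0^1\sqrt{(-\lambda-\gamma^2)_+}\,d\tau,\qquad \alpha=\int_0^1\sqrt{(\lambda+\gamma^2)_+}\,d\tau-\gamma .$$

**Theorem 2.** *Fix $\Gamma>0$ and a regular $\theta$. Let $\varepsilon$ be small enough, and let $(\gamma\varepsilon^{-1/3},\ \phi^o/\varepsilon \bmod 2\pi)$ be close enough to $(\Gamma,\theta)$. Then the nonwandering set of $P$ consists of*

- *a hyperbolic set $X$, on which $P$ is conjugate to the full shift on $2N(\theta)+1$ symbols;*
- *two attracting fixed points if $\cos(\theta+\Theta(\infty))>0$, and one attracting orbit of period two otherwise.*

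*Almost every orbit converges to these attractors, and $h=\ln(2N(\theta)+1)$.*

**Theorem 3.** *Let $\gamma=\Gamma\varepsilon^{1/3}$ with $\Gamma>0$ fixed, and let $\Delta(\Gamma)=\max\Theta$. Then*

$$\rho(\Gamma):=\lim_{\eta\to0}\frac{|\{\varepsilon\in(0,\eta):h>0\}|}{\eta}=\min\Bigl\{1,\frac{\Delta(\Gamma)}{\pi}\Bigr\}>0 .$$

*One has $\rho(\Gamma)=1$ for $\Gamma\le\Gamma_0$, and $\rho(\Gamma)\sim e^{-\Gamma^3/2}/2\pi$ as $\Gamma\to\infty$.*

In particular, Theorem 1 becomes false if $\Gamma_0$ is replaced by a large constant.

Below, $c$ and $C$ denote positive constants, and $\asymp$ means equality up to such constants. We have $\Lambda'=O(1)$ and $\Lambda''=O(1/T)$. The explicit time derivative of the potential satisfies both $\Psi_s=O(u^2)$ and $\Psi_s=-\Lambda'[u^2/2+O(u^4/T)]$. The energies

$$E=\tfrac12u'^2+\Psi,\qquad \tilde E=\tfrac12(u'+2\Gamma u)^2+\Psi$$

obey

$$E'=\Psi_s-2\Gamma u'^2,\qquad \tilde E'=\Psi_s-2\Gamma u\Psi_u .\tag{6}$$

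Solutions therefore exist for all times. The function $w=e^{\Gamma s}u$ solves

$$w''=(Q-m)w,\qquad Q=\Lambda+\Gamma^2,\quad m=Gu^2.\tag{7}$$

We begin with **the proof of Theorem 1**, in which $\Gamma\le1$. By (6), weak friction cannot stop a shrinking double well from raising the energy of a particle that has just left the saddle. The next lemma counts the resulting swings across both wells.

**Lemma 1.** *Let $l$ be large, and let $I$ be an interval of length $l/4$ on which $\Lambda\asymp l$ and $|G-1|\le1/10$. Suppose that $H=E$ or $H=\tilde E$ is monotone on $I$, with $1\le H\le Cl^2$ and $|H'|\ge cu^2$. Then $u$ has at least $cl^{3/2}$ zeros in $I$, and $H$ varies by at least $cl^2$.*

*Proof.* We have $u^2\le Cl$ and $|u'|\le Cl$. In the zone $u^2\le3\Lambda/2$ we have $\Psi\le-clu^2$, so $|u'|\ge c(\sqrt H+\sqrt l\,|u|)$. The boundary of this zone moves at speed $O(l^{-1/2})$. The zone is thus crossed monotonically, in a time at most $Cl^{-1/2}\ln(2+l^2/\min H)$.

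Outside the zone, $u''$ has sign opposite to $u$ and $|u''|\ge cl^{3/2}$. Each stay there lasts at most $Cl^{-1/2}$.

Between consecutive zeros, $u^2$ reaches $3\Lambda/2$, so $\int u^2\ge cl^{1/2}$. Suppose $n$ zeros cut $I$ into pieces, numbered $0,\dots,n$ from the low-energy end. Then $H\ge1+c(j-1)_+l^{1/2}$ on piece $j$. Summing the lengths gives

$$\frac l4\le Cl^{-1/2}\ln l+Cl\int_0^{n/l^{3/2}}\ln(2+1/x)\,dx .$$

Hence $n\ge cl^{3/2}$, and both claims follow. ∎

Fix a small $\delta>0$ and set

$$\ell=\delta T,\qquad L=\delta^3\min(T,1/\Gamma),\qquad s_f=\tau_fT,\qquad s_*=s_f+\ell .$$

The constants in this proof do not depend on $\delta$. After choosing $\delta$, we take $\Gamma_0$ and $\varepsilon_0$ so small that $L$ is large. We use the section $s=-L$, whose return map $P_L$ is conjugate to $P$.

Consider a solution with $|z(-L)|\le1$. On $[-L,L]$ we have $E'\le Cu^2\le C(L+\sqrt{E_+})$, whence $E\le CL^2$. From $s=L$ to the minimum of $\Lambda$, (6) gives $E'\le(\Lambda'/\Lambda+C/T)E$. From there to $s_*$, the energy decreases. These inequalities hold while $u^2\le C\ell$, and they keep the solution in that region. Therefore

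$$E\le CLT\le C\delta\ell^2,\qquad u^2\le C\ell,\qquad |u'|\le C\ell\qquad\text{on }[-L,s_*].\tag{8}$$

On $[-L,\ell]$ and $[s_f-\ell,s_*]$, the logarithmic derivative of $\ell u^2+u'^2$ is $O(\sqrt\ell)$. In between, $|E'|\le CE$. So, with $\omega=\exp(-C_1\ell^{3/2})$ for a suitable $C_1$,

$$\omega^{1/2}\le|z(s)|/|z(-L)|\le\omega^{-1/2}\qquad\text{on }[-L,s_*].\tag{9}$$

On $[s_*,T-L]$ we have $\Lambda\ge cL$. Call a solution *quiet* if $|u|\le1/\Lambda$ on this whole interval. It then satisfies $(u''+2\Gamma u')/u\ge\Lambda/2$ wherever $u\ne0$. Thus $|u|$ grows forward in time from any point with $uu'\ge0$, and backward from any point with $uu'\le0$. In particular, a nonzero quiet solution has at most one zero there.

Since $\Lambda\ge cT$ on a subinterval of length $cT$, growth starting at an endpoint brings $|u|$ to at least $e^{cT^{3/2}}$ times the initial $|z|$. For small $\delta$ this factor exceeds $\omega^{-2}$. With (9), we obtain two facts.

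(i) If $\omega\le|z(-L)|\le1$ and $u(s_*)=0$, the solution is not quiet.

(ii) If a quiet solution has $uu'\le0$ at $T-L$, then $|z(T-L)|<\omega$.

Let $K$ be the set of end values $z(T-L)$ of quiet solutions that satisfy $|z(T-L)|\ge\omega$. Interpolation on an interval of length $L^{-1/2}$ gives $|z|\le CL^{-1/2}\le1$ on $K$. Thus $K$ is compact, and $uu'>0$ on it by (ii).

For $z(-L)\in K$, let $s_e$ be the first time in $[s_*,T-L]$ with $|u|\ge1/\Lambda$, or $s_e=T-L$ if there is none. We claim that $s_e$ is continuous in the initial condition. It suffices to show that $\zeta=|u|-1/\Lambda$ has $\zeta'(s_e)>0$ whenever $\zeta(s_e)=0$.

If $s_e>s_*$, then $\zeta'(s_e)\ge0$. Equality would give $\zeta''(s_e)=1+O(\Lambda^{-2})>0$, which is impossible at a first contact.

Now let $s_e=s_*$. On $[s_f,s_*]$ we have $E'\le-cu^2$. If $E\ge1$ held throughout $[s_f+\ell/2,s_f+3\ell/4]$, Lemma 1 would make $E$ drop by $c\ell^2$. This contradicts (8) for small $\delta$, so $E(s_*-1)<1$. Also $E(s_*)\ge-1$, because $|u(s_*)|=1/\Lambda$.

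It follows that $\int_{s_*-1}^{s_*}u^2\le C$. Since $|u'|\le C\ell$, we get $|u|\le C\ell^{1/3}$ on that interval, and hence $\Lambda-Gu^2\ge c\ell$. If $uu'\le0$ at $s_*$, backward growth gives $|u(s_*-1)|\ge e^{c\sqrt\ell}/C\ell$, a contradiction. So $uu'>0$ at $s_*$, where $1/\Lambda$ decreases. The claim is proved.

Call a path in $K$ *admissible* if it runs from $|z|=\omega$ to $|u|=1/\Lambda(-L)$. One exists: take $z(s_*)=(0,\mu)$, increase $\mu$ from $0$ until $|u|$ first touches $1/\Lambda$, and keep the end values after their last visit to $|z|=\omega$.

Take an admissible path as a family of initial conditions at $s=-L$. By symmetry we may assume $u>0$ on it. We compare the numbers of zeros in $(-L,s_e]$ at its two ends. Let $n_0$ be the number of zeros in $[0,s_f]$ of some fixed nonzero solution of $w''=Qw$.

At the first end, $|z|^2\le\omega$ up to $s_*$, by (9). On $[0,s_f]$, the linear propagator and its inverse have norm at most $e^{CT}$. By Duhamel's formula, the solution differs there from a linear one by a relative error $\omega e^{CT}=o(1)$. It has at most $n_0+2$ zeros in $[0,s_f]$. On $[-L,0]$ and on $[s_f,s_e]$ we have $Q-m\ge-C\omega$, so each of these intervals holds at most one zero. The total is at most $n_0+4$.

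At the second end, (6) gives $\tilde E'\ge cu^2$ on $[-L,-L/2]$, because $\Gamma u\Psi_u=O(\delta^3)u^2$. The function $u$ grows from $1/\Lambda$ to $\sqrt{\Lambda/2}$ in a time $O(L^{-1/2}\ln L)$. This raises $\tilde E$ from at least $-1$ to at least $cL^{1/2}$. Lemma 1 then yields $cL^{3/2}$ zeros in $[-3L/4,-L/2]$. Since $m\ge0$, Sturm's theorem gives at least $n_0-1$ further zeros in $[0,s_f]$.

Write $z=|z|(\sin\vartheta,\cos\vartheta)$ with $\vartheta(-L)\in(0,\pi)$, so that $\lfloor\vartheta/\pi\rfloor$ counts zeros. Let $\mathcal N$ be the set of integers with $n_0+5\le n\le n_0-2+cL^{3/2}$. For each $n\in\mathcal N$, the continuous function $\vartheta(s_e)$ runs from $n\pi$ to $(n+1)\pi$ along some subpath, staying strictly between these values in its interior.

Both ends of this subpath have $u(s_e)=0$. They are therefore quiet, and have no other zero in $[s_*,T-L]$. So $\vartheta(s_*)$ is below $n\pi$ at one end and above $n\pi$ at the other. Some intermediate solution has $u(s_*)=0$, and by (i) it is not quiet.

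Follow the subpath until $|u(s_e)|$ first reaches $1/\Lambda(s_e)$. By continuity, $s_e=T-L$ up to and including that point. By (ii), the end values start in $|z|<\omega$. After their last visit to $|z|=\omega$, they form an admissible path.

Let $K_n$ be the set of $z\in K\cap P_L^{-1}K$ whose solution has $n$ zeros in one period. These sets are compact and disjoint. We have shown that every admissible path has, for each $n\in\mathcal N$, a subpath in $K_n$ with admissible image. Induction realizes every finite itinerary, and compactness every bi-infinite one. The full shift on $\mathcal N$ is thus a factor of $P_L$ on a compact invariant set. Since $L^{3/2}=\delta^{9/2}\min(\varepsilon^{-1},\varepsilon^{1/2}\gamma^{-3/2})$, Theorem 1 is proved. ∎

For **the proof of Theorem 2** we must control all orbits. We first construct a Lyapunov function for the double-well phase. The construction applies equally to (3), with $\Lambda=-s$ and $u_*=\sqrt\Lambda$.

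Let $\kappa=\min(\Gamma,1)$ and $M=M_0\max(\Gamma,1/\Gamma)$, with $M_0$ large. Where $\Lambda\ge M$, put

$$u_*=\varepsilon^{-1/3}q^*,\qquad x=u/u_*,\qquad y=u'/(u_*\sqrt\Lambda).$$

The function $q^{*2}/\lambda$ is smooth and positive up to $\lambda=0$. Hence

$$x'=\sqrt\Lambda\,y+O(\Lambda^{-1})x,\qquad y'=-\sqrt\Lambda\,F-2\Gamma y+O(\Lambda^{-1})y,$$

where $F(x,s)=\Psi_u/(\Lambda u_*)$ satisfies $F/(x^3-x)\asymp1$. The primitive $U=\int_0^xF$ has $U_s=O(x^4/\Lambda)$. Near $x=\pm1$, it also has $\partial_s[U(x)-U(1)]=O((x\mp1)^2/\Lambda)$. Define

$$\chi=\frac{x^3-x}{1+x^2},\qquad V=\frac{y^2}2+U+\frac{\kappa y\chi}{\sqrt\Lambda},\qquad D=y^2+(x^3-x)\chi .$$

Then $\chi_x\le5/4$ and $\chi^2\le CF\chi$, and

$$V'=-(2\Gamma-\kappa\chi_x)y^2-\kappa F\chi-\frac{2\kappa\Gamma y\chi}{\sqrt\Lambda}+U_s+O\Bigl(\frac{y^2+|xF|+|xy|}{\Lambda}\Bigr).$$

For large $M_0$, the first three terms add up to at most $-c\kappa D$.

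Let $V_*=V-U(1,s)$. We call *traps* the components around $(\pm1,0)$ of a small fixed sublevel set of $V_*$. In the traps, $V<0$ and $V_*\asymp D$. Outside them, $D\asymp x^2+x^4+y^2$. Consequently, with constants independent of $\Gamma$,

$$V'\le-c\kappa D\le-c\kappa|V|\ \ \text{outside},\qquad V_*'\le-c\kappa V_*+\frac{C}{\kappa\Lambda^2}\ \ \text{inside}.\tag{10}$$

The traps are forward invariant. Also $V\ge0$ on $x=0$, so a solution with $V<0$ cannot change sides.

It suffices to prove Theorem 2 far along any sequence with $\varepsilon\to0$, $\gamma\varepsilon^{-1/3}\to\Gamma$ and $\phi^o/\varepsilon\to\theta$ modulo $2\pi$. Limits refer to such a sequence, and constants may now depend on $\Gamma$. Let $[s_1,s_2]$ be the part of $[0,T]$ where $\Lambda\ge M$.

Where $\Lambda\le-M$, the function $\hat E=E+\Gamma uu'+\Gamma^2u^2$ is comparable to $u'^2+|\Lambda|u^2+u^4$, and

$$\hat E'=-\Gamma(u'^2+u\Psi_u)+\Psi_s\le-c\hat E.$$

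The intervals where $|\Lambda|\le M$ have bounded length. With (6) and (10), this shows that $\nu=1+u'^2+u^4$ obeys $\nu(Pz)\le C+Ce^{-cT}\nu(z)$. So a large fixed sublevel set $\mathcal B$ of $\nu$ absorbs every orbit, and $P\mathcal B\subset\mathcal B$.

For solutions starting in $\mathcal B$, we have $|z|\le Ce^{-cs}$ on $[0,s_1]$. Moreover $(x,y)$ is bounded on $[s_1,s_2]$, and $z$ is bounded on $[s_2,T]$. We need three further estimates for these solutions.

First, if $|u|\le1$ on $[s_1,\bar s]\subset[s_1,s_2]$, the maximum principle gives

$$|u(s)|\le Ce^{-cs}+e^{s-\bar s}\qquad(0\le s\le\bar s).\tag{11}$$

Second, if $|u|$ first reaches $1$ in $[s_1,s_2]$ at $\bar s$, with $u(\bar s)=\pm1$, then

$$|x\mp1|+|y|\le C/\Lambda\qquad\text{for }\ \bar s+C\ln\Lambda(\bar s)\le s\le s_2.\tag{12}$$

Indeed, Gronwall's inequality gives $D\ge c/\Lambda$ during a time $\Lambda^{-1/2}$ before $\bar s$. Since $V(s_1)\le Ce^{-cT}$, we get $V(\bar s)\le-c\Lambda^{-3/2}$. By (10), $|V|$ then grows exponentially until the trap on the same side is reached. Inside it, $V_*$ relaxes exponentially to $O(\Lambda^{-2})$.

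Third, let $v$ be the difference of two solutions obeying (12) with the same sign, or a variation along one such solution. Then $v''+2\Gamma v'+(\Omega^2+O(1))v=0$, where $\Omega^2=\Lambda F_x(1,s)\asymp\Lambda$ has bounded derivative. Thus

$$\bigl(v'^2+2\Gamma vv'+(2\Gamma^2+\Omega^2)v^2\bigr)'=-2\Gamma(v'^2+\Omega^2v^2)+O(v^2+|vv'|).\tag{13}$$

This quadratic form decays exponentially wherever $\Lambda$ exceeds a large constant.

**Lemma 2.** *The solutions of (3) for which $(x,y)$ stays bounded as $s\to-\infty$ are the $u_k$, $k\in\mathbb R$, and two solutions $u_{\pm\infty}=\lim_{k\to\pm\infty}u_k$.*

*Proof.* Suppose $m$ decays exponentially at $-\infty$, and consider

$$w(s)=ka(s)+\pi\int_{-\infty}^s\bigl(b(s)a(r)-a(s)b(r)\bigr)m(r)w(r)\,dr.\tag{14}$$

For $s\le\Gamma^2$ the product $ab$ is bounded and $b/a$ decreases. So (14) is a contraction for $\sup|w/a|$ on a left half-line. Its solution satisfies $w/a\to k$ and $[b,w]\to k$. By convexity, these are the only solutions of $w''=(\Gamma^2-s-m)w$ that are bounded at $-\infty$.

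The same contraction with $m=e^{-2\Gamma s}w^2$ defines $u_k$ uniquely, and smoothly in $k$. The derivative $\partial_kw_k$ solves (14) with $k=1$ and $m=3u_k^2$.

Now let $(x,y)$ be bounded at $-\infty$. If the solution visits a trap at arbitrarily negative times, (10) gives $V_*\le C/\Lambda^2$. By (13), each trap contains at most one such solution.

Otherwise $V'\le-c|V|$ near $-\infty$. Boundedness then forces $-Ce^{cs}\le V\le0$, and so $\int_{-\infty}^sD\le Ce^{cs}$. As $|D'|\le C|s|^{1/2}$, both $D$ and $u$ decay exponentially. By (14), $u$ is one of the $u_k$.

As $k\to\infty$, the first time at which $u_k=1$ tends to $-\infty$. Otherwise the maximum principle would give $|u_k|\le Ce^s$, and (14) would give $w_k\ge ka/2$, on a fixed half-line. These bounds are incompatible for large $k$. Estimate (12), with $s_1=-\infty$, now shows that $u_k$ converges to the solution in the right trap. The case $k\to-\infty$ is symmetric. ∎

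The points $Z(k)=(u_k(0),u_k'(0))$, $k\in[-\infty,\infty]$, therefore form an arc $W$. We take $\mathcal B$ large enough to contain $W$ in its interior. Solutions from $\mathcal B$, shifted by $T$, accumulate only on the solutions of Lemma 2. Hence $P\mathcal B$ lies within $o(1)$ of $W$.

Solutions of (3) decay exponentially as $s\to+\infty$, by the estimate on $\hat E$. So (4) shows that $(A,B)$ has a limit $(A_+,B_+)$, which is smooth in $z(0)$ and nonzero if $z(0)\neq0$. This gives the stated regularity of $\Theta$ on $(0,\infty]$, and $\Theta(0^+)=0$ follows from (5). Define

$$f(z)=A_+\cos\theta-B_+\sin\theta .$$

The function $f\circ Z$ is odd and has derivative $\cos\theta$ at $0$. For $k>0$ it is a positive multiple of $\cos(\theta+\Theta(k))$. It thus has exactly $2N+1$ zeros $k_{-N}<\dots<k_N$ in $[-\infty,\infty]$, all finite and simple.

The next lemma says that $P$ acts like the map $k\mapsto2e^{\alpha/\varepsilon}f(Z(k))$.

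**Lemma 3.** *Let $z_\varepsilon\in\mathcal B$ converge to $z$.*

*(a) If $\pm f(z)>0$, then $Pz_\varepsilon\to Z(\pm\infty)$ and $DP(z_\varepsilon)\to0$.*

*(b) Suppose $Pz_\varepsilon\to Z(k)$ with $k$ finite, and let $\tilde z_\varepsilon\in\mathcal B$ be another sequence with the same two limits. Then $Pz_\varepsilon-P\tilde z_\varepsilon=\mathsf M(z_\varepsilon-\tilde z_\varepsilon)$, where*

$$\mathsf M=2e^{\alpha/\varepsilon}\bigl(\partial_kZ(k)\otimes Df(z)+o(1)\bigr),\qquad0<\det\mathsf M<1.\tag{15}$$

*The matrix $DP(z_\varepsilon)$ also satisfies (15).*

*Proof.* Let $J(s)=\int_0^s\sqrt{Q_+}$ and $\sigma=(1+|Q|)^{-1/4}$. Then $J(T)-\Gamma T=\alpha/\varepsilon$ and $J(s_1)=O(1)$. Let $\psi$ solve $\psi''=Q\psi$ with $(\psi,\psi')(T)=\frac12e^{-J(T)}(b,b')(0)$.

We use the uniform Airy approximation at a simple turning point [13, Ch. 11]. It gives solutions $(\xi/Q)^{1/4}\mathrm{Ai}(\xi)$ and $(\xi/Q)^{1/4}\mathrm{Bi}(\xi)$, where $\xi\xi'^2=Q$ and $\xi$ vanishes at the turning point. The errors, also for derivatives, are $o(1)$ relative to the Airy envelopes, on closed $\tau$-intervals free of other turning points.

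Let $s_-<s_+$ be the zeros of $Q$ in $(0,T)$. Matching midway between turning points gives, away from them and to leading order,

$$\psi\simeq\frac{\exp(-\int_{s_+}^s\sqrt Q)}{2\sqrt\pi\,Q^{1/4}}\quad(s>s_+),\qquad \psi\simeq\frac{\sin(\int_s^{s_+}\sqrt{|Q|}+\pi/4)}{\sqrt\pi\,|Q|^{1/4}}\quad(s_-<s<s_+).$$

The total phase between $s_-$ and $s_+$ is $\phi^o/\varepsilon$. Therefore

$$|\psi|\le C\sigma e^{-J}\ \text{ on }[0,T],\qquad \psi\asymp\sigma e^{-J}\ \text{ on }[s_1,T],\qquad \psi\to a\sin\theta+b\cos\theta,$$

the convergence being in $C^1$ on bounded intervals. Likewise, linear solutions with bounded data at $0$ are $O(\sigma e^J)$.

The Green function is thus $O(\sigma(s)\sigma(r)e^{J(s)-J(r)})$ for $r\le s$. By Gronwall's inequality, as long as $\int_0^s|m|\le C$, solutions of $w''=(Q-m)w$ with bounded initial data satisfy

$$|w|\le C\sigma e^J,\qquad|[\psi,w]'|=\pi|m\psi w|\le C|m|\sigma^2.\tag{16}$$

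For (a), let $f(z)>0$. Let $\bar s$ be the first time after $s_1$ with $|u|=1$, or $(s_1+s_2)/2$ if that is earlier. Since $z(s_1)$ is exponentially small, $\bar s-s_1\to\infty$ and $\sigma(\bar s)\to0$.

On bounded intervals, $[\psi,w]\to A\cos\theta-B\sin\theta$. With (11) and (16), this gives $[\psi,w]\to f(z)$ uniformly on $[s_1,\bar s]$. Integrating $(w/\psi)'=[\psi,w]/\pi\psi^2\ge cJ'e^{2J}$, we find

$$u(\bar s)\ge c\,\sigma(\bar s)e^{J(\bar s)-\Gamma\bar s}.$$

At the midpoint $J\ge cT^{3/2}$, so $\bar s$ precedes it and $u(\bar s)=1$. Now (12) and Lemma 2 give $Pz_\varepsilon\to Z(\infty)$.

By (16) and the last inequality, a variation $v$ with unit initial data is bounded on $[\bar s-1,\bar s]$. Hence $v'(\bar s)=O(T)$. During the next $O(\ln T)$ units of time, it grows by at most $\exp(C\sqrt T\ln T)$. After that, (13) contracts it by $e^{-cT}$. So $DP(z_\varepsilon)\to0$.

For (b), estimate (12) shows that both solutions satisfy $|u|\le1$ on $[s_1,T-S]$ for some fixed $S$. Otherwise a subsequence of their images would tend to $Z(\pm\infty)$. Their difference solves $v''+2\Gamma v'=(\Lambda-m)v$, where $m$ is now a difference quotient of $Gu^3$. By (11),

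$$|m|\le C(e^{-cs}+e^{-c(T-s)}).$$

Locally uniformly, $m$ tends to $3u^2$, where $u$ solves (3) with data $z$, and $m(T+\cdot)$ tends to $3u_k^2$. Let $\mathsf M$ be the transfer matrix of this linear equation. Its determinant is $e^{-2\Gamma T}$.

Take fixed initial data $\mathbf v$ and put $w=e^{\Gamma s}v$. By (16), $[\psi,w]$ tends to $Df(z)\mathbf v$ on $[S',T-S']$ when first $\varepsilon\to0$ and then $S'\to\infty$. Also by (16), every limit of $\frac12e^{-J(T)}w(T+\cdot)$ is bounded at $-\infty$, so it equals $\beta\,\partial_kw_k$ for some $\beta$.

Since $2e^{J(T)}\psi(T+\cdot)\to b$ and $[b,\partial_kw_k]\to1$ at $-\infty$, we get $\beta=Df(z)\mathbf v$. This is (15). The variational equation has a coefficient $m$ with the same bound and limits, which gives the last assertion. ∎

By Tietze's theorem, $Z^{-1}$ extends to a continuous map $\hat k:\mathbb R^2\to[-\infty,\infty]$. Fix a small $r>0$ and put

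$$\mathcal U_j=\{z\in P\mathcal B:|\hat k(z)-k_j|\le r\}.$$

Let $\mathcal U_\pm$ be small closed discs around $Z(\pm\infty)$. By Lemma 3(a) and compactness, $P$ sends $P\mathcal B\setminus\bigcup_j\mathcal U_j$ and both discs into $\mathcal U_+\cup\mathcal U_-$, according to the sign of $f$. It is a contraction on each disc. This gives the attractors of Theorem 2. Every other nonwandering point lies in the compact set $X$ of points whose entire orbit stays in $\bigcup_j\mathcal U_j$.

A path in $P\mathcal B$ joining $\mathcal U_-$ to $\mathcal U_+$ exists, for instance $PW$. Any such path has a subpath in $\mathcal U_j$ along which $\hat k$ runs from $k_j-r$ to $k_j+r$. At its ends $f$ has opposite signs and is bounded away from zero, so its image again joins $\mathcal U_-$ to $\mathcal U_+$. As in Theorem 1, every itinerary is realized in $X$.

By Lemma 3(a), $X\cap\mathcal U_j$ shrinks to $Z(k_j)$. Hence (15) holds uniformly for pairs of points of $X$ sharing their current and next symbols. Since the zeros are simple, we can choose $\eta>0$ so that $\partial_kZ(k_j)$ is interior to the cone

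$$\mathcal C_j=\{\mathbf v:|Df(Z(k_j))\mathbf v|\ge\eta|\mathbf v|\}.$$

In a transition from $j$ to $j'$, the matrix $\mathsf M$ maps $\mathcal C_j$ strictly into $\mathcal C_{j'}$ and expands it by at least $ce^{\alpha/\varepsilon}$. If instead $\mathsf M\mathbf v\notin\mathcal C_{j'}$, then $\mathsf M\mathbf v$ makes an angle bounded below with $\mathsf M\partial_kZ(k_j)$. The bound $\det\mathsf M<1$ then gives $|\mathsf M\mathbf v|\le Ce^{-\alpha/\varepsilon}|\mathbf v|$.

Applied to $DP$, these are the cone conditions for hyperbolicity. Applied to two distinct orbits with the same itinerary, they would make the difference unbounded in the future or in the past. So the itinerary map is injective, and it is a conjugacy.

Finally, the stable set of a transitive, locally maximal hyperbolic set of a $C^2$ diffeomorphism has measure zero unless that set is an attractor [14]. The set $X$ is totally disconnected and has an expanding direction, so it is not an attractor. Theorem 2 is proved. ∎

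We come to **the proof of Theorem 3**. By Sard's theorem, the irregular phases form a closed null set. A regular $\theta$ has $N(\theta)\ge1$ exactly when $\pi/2-\theta$ lies in $(0,\Delta)$ modulo $\pi$.

As $\phi^o$ is $C^1$ in $\gamma^2$, the derivative of $\phi^o/\varepsilon$ along $\gamma=\Gamma\varepsilon^{1/3}$ is $-(\phi^o|_{\gamma=0}+o(1))\varepsilon^{-2}$. So this phase equidistributes. Applying Theorem 2 on compact sets of regular phases gives the formula for $\rho$. Theorem 1 gives $\rho=1$ for $\Gamma\le\Gamma_0$. It remains to show that

$$\Delta(\Gamma)\sim\tfrac12e^{-\Gamma^3/2}\qquad(\Gamma\to\infty).\tag{17}$$

We consider $u=u_k$ with $k>0$. Constants are now independent of $\Gamma$ and $k$.

Let $s_0=-M_0\Gamma$. By (10), $V<0$ and $u>0$ up to $s_0$. The inequality $V<0$ implies $|y|\le Cx\le C$. So $u^2\le C\Gamma$ and $|u'/u|\le C\sqrt\Gamma$ at $s_0$. By (6), $u^2\le C\Gamma$ on all of $[s_0,\Gamma]$.

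Put $p=e^{-\Gamma s}a$ and $d=p'/p-u'/u$. As long as $u>0$,

$$B=\pi aw\,d>0,\qquad d'=u^2-(2a'/a-d)\,d.\tag{18}$$

On $[s_0,\Gamma]$ we have $a'/a=\Gamma+O(1)$. So (18) preserves the bound $d\le C\sqrt\Gamma$, and $u$ stays positive. Moreover,

$$(d/u^2)'=1-\bigl(2\Gamma+O(\sqrt\Gamma)\bigr)\,d/u^2 .$$

Thus $d/u^2\ge(1+o(1))/2\Gamma$ on $[s_0+1,\Gamma]$. This is an equality if $u(s_0)\ge1$, which holds for large $k$ by Lemma 2.

The function $Y=p^2/u^2$ satisfies $Y'=2dY=2p^2d/u^2$. On $[s_0,\Gamma]$, the Airy asymptotics give

$$\ln\frac{p(s)}{p(0)}=-\frac{s^2}{4\Gamma}+O\Bigl(\frac{|s|^3}{\Gamma^3}+\frac{|s|}{\Gamma^2}\Bigr).$$

Integrating $Y'$, we obtain

$$Y(\Gamma)\ge(1+o(1))\sqrt{2\pi/\Gamma}\;p(0)^2.\tag{19}$$

Equality holds for large $k$, since then $Y(s_0+1)\le e^{-c\Gamma}p(0)^2$.

On $[\Gamma/2,\Gamma^2]$, as long as $u>0$, the monotonicity of $Y$ gives $u^2\le C\Gamma p^2/p(0)^2\le e^{-c\Gamma}$. Also $a'/a\ge1/2$ there. By (18), $d\le e^{-c\Gamma}$ on $[\Gamma,\Gamma^2]$. On this interval $u$ therefore stays positive, and

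$$Y=(1+o(1))Y(\Gamma),\qquad w=(1+o(1))Aa,\qquad B/A=o(a/b).$$

The part of (5) coming from $s\le\Gamma$ is the argument of $A+iB$ at $s=\Gamma$. It is at most $a/b=\exp[-(\frac43+o(1))\Gamma^3]$.

For $s\ge\Gamma^2$, the functions $a$ and $b$ are bounded, so $u^2\le Ce^{-2\Gamma s}(A^2+B^2)$. At $s=\Gamma^2$ this bound is at most $\exp[-(\frac23+o(1))\Gamma^3]$, and by (4) the quantity $A^2+B^2$ then stays within a factor $2$. This part of (5) is thus at most $\exp[-(\frac23+o(1))\Gamma^3]$.

On the remaining interval we use (19), which holds for all $k$ and is attained for large $k$. Up to the two small terms just estimated,

$$\Delta=(1+o(1))\,\pi\sqrt{\frac{\Gamma}{2\pi}}\;\frac1{\mathrm{Ai}(\Gamma^2)^2}\int_\Gamma^{\Gamma^2}e^{-2\Gamma s}\,\mathrm{Ai}(\Gamma^2-s)^4\,ds .$$

The exponent $-2\Gamma s-\frac83(\Gamma^2-s)^{3/2}$ is concave. Its maximum $-11\Gamma^3/6$ is reached at $s=3\Gamma^2/4$, with second derivative $-4/\Gamma$. By Laplace's method the integral is asymptotic to $(\pi\Gamma/2)^{1/2}e^{-11\Gamma^3/6}/(4\pi^2\Gamma^2)$. Since $\mathrm{Ai}(\Gamma^2)^{-2}\sim4\pi\Gamma e^{4\Gamma^3/3}$, we obtain (17). ∎

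The thin zones of the damped problem and the chaos of the frictionless one are thus linked by the nonlinear phase shift $\Theta$. Each zone has width $\Delta(\Gamma)$ in the phase $\phi^o/\varepsilon$, and neighbouring zones merge when this width reaches $\pi$. Formula (17) has the form $e^{-\mu/\varepsilon}$ found in [1], with $\mu=\gamma^3/2$. However, we take $\Gamma\to\infty$ after $\varepsilon\to0$, and do not claim this value at fixed friction.

The chaos established here is topological. In Theorem 2 it is transient and has amplitude $q=O(\varepsilon^{1/3})$, while the attractors follow the macroscopic wells. We have not proved the existence of strange attractors. On the critical scale, Theorem 2 shows that they can occupy only a vanishing fraction of the frequencies.

---

[1] N. Berglund and H. Kunz, Phys. Rev. Lett. **78**, 1691 (1997).

[2] N. Berglund and H. Kunz, J. Phys. A **32**, 15 (1999).

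[3] N. Berglund, *Adiabatic Dynamical Systems and Hysteresis*, Ph.D. thesis, EPFL (1998).

[4] V. T. Coppola and R. H. Rand, Nonlinear Dynamics **1**, 401 (1990).

[5] R. Haberman, SIAM J. Appl. Math. **37**, 69 (1979).

[6] G. J. M. Marée, SIAM J. Appl. Math. **56**, 889 (1996).

[7] K. U. Kristiansen, *Periodic orbits near a bifurcating slow manifold*, arXiv:1402.7189.

[8] R. Goh, T. J. Kaper and A. Scheel, *Pitchfork bifurcation along a slow parameter ramp: coherent structures in the critical scaling*, arXiv:2401.05672.

[9] D. Papini and F. Zanolin, Adv. Nonlinear Stud. **4**, 71 (2004).

[10] R. Haiduc, Nonlinearity **22**, 213 (2009).

[11] T. Gedeon, H. Kokubu, K. Mischaikow and H. Oka, J. Dynam. Differential Equations **14**, 63 (2002).

[12] S. Ai and S. Hastings, *A shooting approach to layers and chaos for a forced Duffing equation*, arXiv:math/0105043.

[13] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974).

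[14] R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms*, Lecture Notes in Math. 470 (Springer, 1975), Ch. 4.
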